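\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\fr}{Fra\"iss\'e }
\newcommand{\emb}[1]{\mathrm{Emb}(#1)}
\newcommand{\aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Polish Groups with Tame Universal Minimal Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the Polish groups whose universal minimal flow is tame and those whose Furstenberg boundary is tame, solving the two tameness cases of a problem of Megrelishvili. The main step is to show that in both cases the flow has a comeager orbit. For closed subgroups of $S_\infty$ the characterization is in terms of expansions, and for oligomorphic groups tameness of the universal minimal flow is equivalent to polynomial growth of relative Ramsey degrees. A tame universal minimal flow is metrizable when the group is Roelcke precompact, but not in general.
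\end{abstract}

\section{Introduction}

Let $G$ be a Polish group. A \emph{$G$-flow} is a nonempty compact Hausdorff space with a continuous left action of $G$. Two minimal flows are canonically attached to $G$. The \emph{universal minimal flow} $M(G)$ maps onto every minimal flow, and the \emph{Furstenberg boundary} $\Pi_s(G)$ is the largest minimal strongly proximal flow. Both are usually very complicated, and one would like to know for which groups they are not.

One measure of simplicity is metrizability. Kechris, Pestov and Todor\v{c}evi\'c [KPT] used structural Ramsey theory to find many groups with $M(G)$ metrizable. Work of Melleray, Nguyen Van Th\'e and Tsankov [MNT], Zucker [Z1], and Ben Yaacov, Melleray and Tsankov [BMT] then led to a complete answer. A closed subgroup $H\leq G$ is \emph{co-precompact} if for each neighborhood $U$ of the identity there is a finite $F$ with $G=UFH$.

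\begin{theorem}[{[MNT], [Z1], [BMT]}]
For $G$ Polish, $M(G)$ is metrizable iff $G$ has a closed, co-precompact, extremely amenable subgroup.
\end{theorem}

A second measure, which concerns the action and not the space, is tameness. Suppose $C_0,C_1$ are disjoint subsets of a set on which $G$ acts.
\begin{itemize}
\item A sequence $(g_j)_{j\geq 1}$ in $G$ is \emph{independent} for $(C_0,C_1)$ if for all $k$ and all $\sigma\in\{0,1\}^k$, there is a point $x$ with $g_jx\in C_{\sigma(j)}$ for each $j\leq k$.
\item A flow is \emph{tame} if no pair of disjoint closed sets has an independent sequence.
\end{itemize}
By Urysohn's lemma, this agrees with the usual definition in terms of translates of continuous functions. Glasner and Megrelishvili [GM] call $G$ \emph{intrinsically tame} if $M(G)$ is tame, and \emph{convexly intrinsically tame} if $\Pi_s(G)$ is tame. The first class contains the group of orientation-preserving homeomorphisms of the circle and the automorphism groups of the circular digraphs $\mathbf{S}(2)$ and $\mathbf{S}(3)$. It does not contain $S_\infty$, although $M(S_\infty)$ is metrizable. The second class also contains $SL_n(\mathbb{R})$ and every amenable group.

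Problem 13.33 of [M] asks for a characterization of these two classes among Polish groups, and in particular among closed subgroups of $S_\infty$. (It also asks about circularly ordered flows, which we do not treat.) As noted there, the countable discrete groups in the two classes are the finite groups and the amenable groups, respectively. In a related direction, Glasner [G3] has recently shown that a group whose whole greatest ambit is tame must be precompact.

We solve the problem for both classes. Say that subsets $P,Q$ of a $G$-set are \emph{$U$-apart} if $UP\cap Q=\emptyset$.
\begin{itemize}
\item A closed subgroup $H\leq G$ is \emph{co-tame} if whenever $P_0,P_1\subseteq G/H$ are $U$-apart for some neighborhood $U$ of the identity, the pair $(P_0,P_1)$ has no independent sequence.
\end{itemize}

\begin{theorem}\label{main}
Let $G$ be a Polish group.
\begin{enumerate}
\item $M(G)$ is tame iff $G$ has a closed, co-tame, extremely amenable subgroup.
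\item $\Pi_s(G)$ is tame iff $G$ has a closed, co-tame, amenable subgroup.
\end{enumerate}
If either flow is tame, then it has a comeager orbit, and the stabilizer of any point of that orbit is a subgroup as required.
\end{theorem}

As in Theorem 1.1, the difficulty is to produce the subgroup, and this comes down to finding the comeager orbit. Tameness and minimality alone do not provide one, as irrational rotations show. Nor can we appeal to Theorem 1.1, because of the second half of the next result.

\begin{theorem}\label{metr}
If $G$ is Polish and Roelcke precompact, then each of $M(G)$ and $\Pi_s(G)$ is metrizable whenever it is tame. On the other hand, there is a closed subgroup $G$ of $S_\infty$ with $M(G)$ tame and not metrizable.
\end{theorem}

For closed subgroups of $S_\infty$, Theorem \ref{main} becomes a statement about expansions of \fr structures (Theorem \ref{exp}). For oligomorphic groups, we can go further and decide tameness of $M(G)$ by counting. Let $\bK$ be a \fr structure and let $\bA,\bB$ be nonempty finite substructures.
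\begin{itemize}
\item If $\gamma$ is a finite coloring of the set $\emb{\bA,\bK}$ of embeddings and $b\in\emb{\bB,\bK}$, the \emph{pattern} of $\gamma$ at $b$ is the coloring $e\mapsto\gamma(b\circ e)$ of $\emb{\bA,\bB}$.
\item The \emph{relative Ramsey degree} $t(\bA,\bB)$ is the least $t\leq\infty$ with the following property. For every such $\gamma$ and every finite $\bC\subseteq\bK$, there is $c\in\emb{\bC,\bK}$ so that $\gamma$ has at most $t$ patterns at the embeddings in $c\circ\emb{\bB,\bC}$.
\end{itemize}
Thus $t(\bA,\bA)$ is the usual embedding Ramsey degree of $\bA$, and $t(\bA,\bB)\leq t(\bB,\bB)$. Put $\tau_\bA(n)=\sup\{t(\bA,\bB):|B|\leq n\}$.

\begin{theorem}\label{olig}
Suppose $\bK$ is a \fr structure and $G=\aut{\bK}$ is oligomorphic. These statements are equivalent:
\begin{enumerate}
\item $M(G)$ is tame,
\item For every $\bA$, the function $\tau_\bA$ is bounded by a polynomial,
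\item For every $\bA$, there is $k\geq 1$ with $\tau_\bA(k|A|)<2^k$.
\end{enumerate}
\end{theorem}

Section 2 collects the background on flows, and section 3 proves Theorem \ref{main} and applies it to locally compact groups and to amenable groups. Section 4 deals with Roelcke precompact groups and section 5 with closed subgroups of $S_\infty$. The example promised in Theorem \ref{metr} is built in section 6.

\section{Topological Preliminaries}

Throughout, $G$ is a Polish group, $d$ is a compatible right-invariant metric on $G$, and $\cN$ is the set of symmetric open neighborhoods of the identity. For $U\in\cN$, being $U$-apart is a symmetric relation which passes to subsets. A \emph{$G$-map} is a continuous equivariant map. It is immediate from the definition that subflows and factors of tame flows are tame. A group is \emph{extremely amenable} if each of its flows has a fixed point, and \emph{amenable} if each of its flows has an invariant probability measure. The results of this section are known, but we include the short proofs.

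\subsection{Compactifications of Coset Spaces}

Let $H\leq G$ be closed. The distance between cosets induced by $d$ is a metric on $G/H$, and we write $S(G/H)$ for the Samuel compactification of this metric space. It is a $G$-flow containing $G/H$ as a dense orbit, and $S(G):=S(G/\{1\})$ is the greatest ambit. We use three standard facts.
\begin{itemize}
\item[(S1)] If $X$ is a flow and $H$ fixes $x\in X$, then $gH\mapsto gx$ extends to a $G$-map $S(G/H)\to X$.
\item[(S2)] Two subsets of $G/H$ have disjoint closures in $S(G/H)$ iff they are $U$-apart for some $U\in\cN$.
\item[(S3)] If $H$ is co-precompact, then $S(G/H)$ is the completion of $G/H$, so it is metrizable.
\end{itemize}

\begin{lemma}\label{cotame}
$S(G/H)$ is tame iff $H$ is co-tame.
\end{lemma}

\begin{proof}
The forward direction follows from (S2) by taking closures. For the other, suppose $(g_j)$ is independent for disjoint closed sets $C_0,C_1\subseteq S(G/H)$. Choose open sets $O_i\supseteq C_i$ with disjoint closures. The sets $P_i=O_i\cap G/H$ are $U$-apart for some $U$. Each set $\bigcap_{j\leq k}g_j^{-1}O_{\sigma(j)}$ is open and nonempty, so it meets $G/H$. Hence $(g_j)$ is independent for $(P_0,P_1)$.
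\end{proof}

\subsection{The Flows $M(G)$ and $\Pi_s(G)$}

Write $P(X)$ for the flow of Radon probability measures on $X$. The flow $X$ is \emph{strongly proximal} if every subflow of $P(X)$ contains a point mass. We need the following classical facts (see [G1]). There is a $G$-map from $M(G)$ to any flow, and every $G$-map $M(G)\to M(G)$ is an isomorphism. There is a $G$-map from $\Pi_s(G)$ to $P(Z)$ for any flow $Z$, and the only $G$-map $\Pi_s(G)\to P(\Pi_s(G))$ is $y\mapsto\delta_y$.

Suppose $X$ is $M(G)$ or $\Pi_s(G)$ and $\pi:S(G)\to X$ is a $G$-map. These facts give a $G$-map $s:X\to P(S(G))$ such that $s(y)$ is supported on $\pi^{-1}(y)$ for every $y$. When $X=M(G)$, we can take each $s(y)$ to be a point mass: choose a $G$-map $r:X\to S(G)$ and use $r\circ(\pi\circ r)^{-1}$. We call $s$ a \emph{section} of $\pi$.

A flow is \emph{Gleason complete} if any two open sets which are $U$-apart for some $U\in\cN$ have disjoint closures. These are the maximally highly proximal flows of [Z2].

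\begin{lemma}\label{gleason}
$M(G)$ and $\Pi_s(G)$ are Gleason complete.
\end{lemma}

\begin{proof}
Let $X$ be one of them, and fix a $G$-map $\pi:S(G)\to X$ with section $s$. Suppose $O_0,O_1\subseteq X$ are open and $U$-apart. The sets $G\cap\pi^{-1}(O_i)$ are $U$-apart and dense in $\pi^{-1}(O_i)$. By (S2), some $f\in C(S(G))$ equals $i$ on $\pi^{-1}(O_i)$ for $i=0,1$. Then $y\mapsto\int f\,ds(y)$ is continuous and equals $i$ on $O_i$.
\end{proof}

The next argument comes from [MNT] and [Z2].

\begin{lemma}\label{stab}
If $S(G/H)\cong M(G)$, then $H$ is extremely amenable. If $S(G/H)\cong\Pi_s(G)$, then $H$ is amenable.
\end{lemma}

\begin{proof}
Let $\pi:S(G)\to S(G/H)$ extend the quotient map, and let $x$ be the coset $H$. Suppose $\pi(p)=x$, and let $g_i\to p$ be a net in $G$. Then $g_iH\to x$ in $G/H$, so there are $h_i\in H$ with $d(g_i,h_i)\to0$, and $h_i\to p$. So $\pi^{-1}(x)$ is the closure of $H$ in $S(G)$. Bounded uniformly continuous functions on $(H,d)$ extend to $(G,d)$, so this closure is the $H$-flow $S(H)$.

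If $s$ is a section of $\pi$, then $s(x)$ is an $H$-invariant measure on $S(H)$, and in the case of $M(G)$ it is a point mass. As $S(H)$ maps to every $H$-flow, we are done.
\end{proof}

\section{The Comeager Orbit}

For $U\in\cN$, call a nonempty open subset of a flow \emph{$U$-transitive} if it does not contain two nonempty open sets which are $U$-apart. We consider the following condition on a flow.
\begin{itemize}
\item[(R)] For every $U\in\cN$, every nonempty open set contains a $U$-transitive open set.
\end{itemize}
This is Rosendal's criterion for the existence of a comeager orbit; see [BMT], and see [BZ] for its role in non-metrizable flows. The main step of the paper is to derive it from tameness.

\begin{theorem}\label{key}
Every minimal, tame, Gleason complete flow satisfies \textup{(R)}.
\end{theorem}

\begin{proof}
Let $X$ be minimal and Gleason complete, and suppose (R) fails. Then there are $U\in\cN$ and a nonempty open $O$ such that every nonempty open subset of $O$ contains two nonempty open sets which are $U$-apart. Fix $V\in\cN$ with $V^2\subseteq U$. In this proof, ``apart'' means $V$-apart, and to \emph{shrink} a set is to replace it by a nonempty open subset.

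\begin{claim}
Any two nonempty open sets $A,B\subseteq O$, possibly equal, can be shrunk so as to be apart. Indeed, take nonempty open $A_0,A_1\subseteq A$ which are $U$-apart. If $VA_0\cap B=\emptyset$, use $A_0$ and $B$. Otherwise use $A_1$ and $B\cap VA_0$; these are apart because $V(B\cap VA_0)\subseteq UA_0$.
\end{claim}

We construct elements $g_k\in G$ and nonempty open sets $W_\sigma$, for $k\geq1$ and $\sigma\in\{0,1\}^k$, along with auxiliary nonempty open sets $R_k$ and $O_k$. After stage $k$, we require that the sets in the list
$$g_jW_\sigma\quad(1\leq j\leq|\sigma|\leq k),\qquad g_jR_k\quad(1\leq j\leq k),\qquad O_k$$
be contained in $O$ and pairwise apart. Begin with $R_0=X$ and $O_0=O$.

Suppose stage $k$ is complete. By minimality, there is $g_{k+1}$ for which $R:=R_k\cap g_{k+1}^{-1}O_k$ is nonempty. The sets $g_1R,\dots,g_{k+1}R$ lie in $g_1R_k,\dots,g_kR_k,O_k$, respectively. So they lie in $O$, and they are apart from each other and from all the sets $g_jW_\sigma$ listed so far.

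Provisionally let $O_{k+1}=O_k$, and let $R_{k+1}$ and all $W_\sigma$ with $|\sigma|=k+1$ be equal to $R$. Call these last $2^{k+1}+1$ sets $T_1,T_2,\dots$. For each $j\leq k+1$ and each $m\neq m'$, apply the claim to $g_jT_m$ and $g_jT_{m'}$, and shrink $T_m$ and $T_{m'}$ accordingly. Then for each $m$, do the same for $g_{k+1}T_m$ and $O_{k+1}$. There are finitely many steps, and none undoes an earlier one. All other pairs in the new list were already apart, so stage $k+1$ is complete.

For $i=0,1$, let $A_i$ be the union of the sets $g_jW_\sigma$ with $j\leq|\sigma|$ and $\sigma(j)=i$. These two open sets are apart, so their closures are disjoint by Gleason completeness. Any $x\in W_\sigma$ satisfies $g_jx\in A_{\sigma(j)}$ for all $j\leq|\sigma|$. Hence $(g_j)$ is independent for $(\overline{A_0},\overline{A_1})$, and $X$ is not tame.
\end{proof}

The following consequence of (R) is essentially contained in [Z2] and [BZ]. Its proof uses a back-and-forth argument familiar from Effros's theorem.

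\begin{prop}\label{orbit}
Let $X$ be a minimal, Gleason complete flow satisfying \textup{(R)}. Then $X$ has a comeager orbit. If $x$ is in this orbit and $H$ is its stabilizer, then $X\cong S(G/H)$.
\end{prop}

\begin{proof}
Let $\{U_n\}\subseteq\cN$ be a countable base at the identity, and let $\mathcal{F}_n$ be a maximal disjoint family of $U_n$-transitive open sets. By (R), $\bigcup\mathcal{F}_n$ is dense. Since $G$ is separable and $X$ is minimal, $X$ is separable, so $\mathcal{F}=\bigcup_n\mathcal{F}_n$ is countable. Every nonempty open set $O$ contains a member of $\mathcal{F}$. To see this, find $n$ and a nonempty open $O'$ with $\overline{U_nO'}\subseteq O$. Some $B\in\mathcal{F}_n$ meets $O'$, and then $B\subseteq\overline{U_n(B\cap O')}\subseteq O$.

Write $N(U,x)$ for the interior of $\overline{Ux}$, and call $x$ \emph{good} if $x\in N(U,x)$ for all $U\in\cN$. The set of good points is $G$-invariant, and we check that it is comeager. Comeager many $x$ lie in every $\bigcup\mathcal{F}_n$ and avoid the boundary of every open set $U_nB$ with $B\in\mathcal{F}$. Fix such an $x$, fix $n$, and let $x\in B_0\in\mathcal{F}_n$. If $B\in\mathcal{F}$ and $B\subseteq B_0$, then $x\in B_0\subseteq\overline{U_nB}$. So $x\in U_nB$, i.e.\ $U_nx$ meets $B$. It follows that $B_0\subseteq\overline{U_nx}$, and $x$ is good.

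\begin{claim}
If $x,y$ are good, $U\in\cN$, and $y\in\overline{Ux}$, then $y\in U^2x$.

Fix $W\in\cN$ with $W^2\subseteq U$, and put $x_0=x$, $y_0=y$, $W_0=U$. Suppose $x_n,y_n$ are good and $y_n\in\overline{W_nx_n}$. Choose $V_n\in\cN$. As $\overline{V_ny_n}$ is a neighborhood of $y_n$, there is $u_n\in W_n$ with $x_{n+1}:=u_nx_n\in\overline{V_ny_n}$. Now choose $W_{n+1}\in\cN$. In the same way, there is $v_n\in V_n$ with $y_{n+1}:=v_ny_n\in\overline{W_{n+1}x_{n+1}}$.

The set $V_n$ is chosen after $v_0,\dots,v_{n-1}$, and $W_{n+1}$ is chosen after $u_0,\dots,u_n$. Using a complete metric on $G$, we can therefore take these sets so small that the $V_n$ shrink to the identity, $u_n\cdots u_0$ converges to some $g\in Wu_0$, and $v_n\cdots v_0$ converges to some $h\in W$. Then $x_n\to gx$ and $y_n\to hy$. Any closed neighborhood of $hy$ eventually contains $V_ny_n$, and hence $x_{n+1}$. So $gx=hy$ and $y\in W^2u_0x\subseteq U^2x$, as claimed.
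\end{claim}

If $x$ and $y$ are good, then by minimality some translate of $y$ lies in $N(U,x)$. By the claim, the good points form a single orbit.

Fix a good $x$ with stabilizer $H$. The $G$-map $S(G/H)\to X$ given by (S1) is onto. By (S2), it is injective provided that any $U$-apart sets $P,Q\subseteq Gx$ have disjoint closures in $X$. Take $W\in\cN$ with $W^5\subseteq U$, and form the open sets
$$A=\bigcup_{p\in P}N(W,p)\supseteq P,\qquad B=\bigcup_{q\in Q}N(W,q)\supseteq Q.$$
If $WA\cap B$ were nonempty, it would contain some $z\in Gx$. The claim would then give $z\in W^3P\cap W^2Q$, which is impossible. So $A$ and $B$ are $W$-apart, and their closures are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be $M(G)$ or $\Pi_s(G)$, and suppose $X$ is tame. By Lemma \ref{gleason}, Theorem \ref{key} and Proposition \ref{orbit}, $X$ has a comeager orbit, and $X\cong S(G/H)$ for the stabilizer $H$ of any point in it. Then $H$ is co-tame by Lemma \ref{cotame}. By Lemma \ref{stab}, it is extremely amenable in the first case and amenable in the second.

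Now suppose $H$ is co-tame, so that $S(G/H)$ is tame. If $H$ is extremely amenable, it fixes a point of $M(G)$, so $M(G)$ is a factor of $S(G/H)$ by (S1). If $H$ is amenable, (S1) gives a $G$-map $S(G/H)\to P(\Pi_s(G))$. Its image is tame. It contains a point mass by strong proximality, and so contains a copy of $\Pi_s(G)$.
\end{proof}

The known answer for countable discrete groups is a special case of the next corollary.

\begin{cor}
Suppose $G$ is Polish and locally compact and $\Pi_s(G)$ is tame. Then $\Pi_s(G)=G/H$ for a closed, cocompact, amenable subgroup $H$.
\end{cor}

\begin{proof}
Let $x$ be a good point, and let $U\in\cN$ have compact closure. Then $\overline{Ux}=\overline{U}x$ is a neighborhood of $x$, so $Gx$ is open. By minimality, $Gx$ is the whole flow.
\end{proof}

\begin{cor}
An amenable Polish group $G$ is intrinsically tame iff it has a closed, normal, extremely amenable subgroup $H$ with $G/H$ compact.
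\end{cor}

\begin{proof}
Such an $H$ is co-tame, since the flow $G/H$ is equicontinuous. For the other direction, suppose $M(G)$ is tame, and let $x$ be a good point with stabilizer $H$. Let $L$ be the kernel of the map from $G$ to its Bohr compactification. That compactification is a factor of $M(G)$, so $H\subseteq L$.

Glasner [G2] proved that a metrizable, minimal, tame flow with an invariant measure is an almost one-to-one extension of an equicontinuous flow. The group $L$ acts trivially on minimal equicontinuous flows, so it fixes a dense set of points in every metrizable factor of $M(G)$. These factors separate points, as $G$ is separable. So $L$ acts trivially on $M(G)$, and $H=L$ is normal.

For $U\in\cN$, finitely many translates of $N(U,x)$ cover $M(G)$. By the claim in Proposition \ref{orbit}, $G=FU^2H$ for some finite $F$. So the Polish group $G/H$ is precompact, hence compact.
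\end{proof}

\section{Roelcke Precompact Groups}

Recall that $G$ is \emph{Roelcke precompact} if for each $U\in\cN$ there is a finite $F$ with $G=UFU$. Write $B_\delta=\{u\in G:d(u,1)<\delta\}$, so that $d(g,h)<\delta$ iff $g\in B_\delta h$. Define a pseudometric on $G^k$ by
$$D(\bar g,\bar h)=\inf_{z\in G}\,\max_{j\leq k}\,d(g_j,h_jz).$$
The following lemma is standard (see [BT]).

\begin{lemma}\label{tb}
If $G$ is Roelcke precompact, then $(G^k,D)$ is totally bounded for each $k$.
\end{lemma}

\begin{proof}
For $k=1$, we have $D=0$. Suppose $\Phi\subseteq G^k$ is finite and every $k$-tuple is at distance less than $\delta$ from $\Phi$. Choose $V\in\cN$ with $d(h_jv,h_j)<\delta$ for all $v\in V$, $\bar h\in\Phi$ and $j\leq k$. Choose a finite $F$ with $G=B_\delta FV$. Given $\bar g\in G^{k+1}$, find $\bar h\in\Phi$ and $z$ with $d(g_jz,h_j)<\delta$ for $j\leq k$. Write $g_{k+1}z=ufv$ with $u\in B_\delta$, $f\in F$, $v\in V$. Then $d(g_jz,h_jv)<2\delta$ for $j\leq k$ and $d(g_{k+1}z,fv)<\delta$. So $\bar g$ is within $2\delta$ of $\Phi\times F$.
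\end{proof}

\begin{theorem}\label{rp}
Every co-tame subgroup of a Roelcke precompact Polish group is co-precompact.
\end{theorem}

\begin{proof}
Suppose $H$ is closed and not co-precompact. Then there are $\varepsilon>0$ and cosets $y_n=c_nH$ with $y_n\notin B_{3\varepsilon}y_m$ whenever $m\neq n$. Fix a nonprincipal ultrafilter $p$ on $\mathbb{N}$, and let $p^k$ be its $k$-th Fubini power. The projection of $p^{k+1}$ to the first $k$ coordinates is $p^k$. Also, each member of $p^k$ contains strictly increasing tuples with arbitrarily large first entry.

For $\bar n\in\mathbb{N}^k$, write $c_{\bar n}=(c_{n_1},\dots,c_{n_k})$. Call $\bar h\in G^k$ \emph{$\delta$-typical} if $\{\bar n:D(c_{\bar n},\bar h)<\delta\}\in p^k$. By Lemma \ref{tb}, $\delta$-typical tuples exist for all $k$ and $\delta$. Initial segments and right translates of $\delta$-typical tuples are $\delta$-typical. A $\delta$-typical tuple and a $\delta'$-typical tuple of the same length are at distance less than $\delta+\delta'$.

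Let $\delta_k=2^{-k-1}\varepsilon$, and choose a $\delta_k$-typical $\bar h^k\in G^k$ for each $k\geq 1$. Translating these on the right one after another, we can arrange that $d(h^{k+1}_j,h^k_j)<2\delta_k$ for all $j\leq k$. Put $g_j=h^j_j$. Since $\delta_k+2\sum_{i<k}\delta_i<\varepsilon$, each tuple $(g_1,\dots,g_k)$ is $\varepsilon$-typical.

We can therefore choose, for each $k$ and each $\sigma\in\{0,1\}^k$, a strictly increasing $\bar n^\sigma\in\mathbb{N}^k$ and $z_\sigma\in G$ with
$$g_jz_\sigma\in B_\varepsilon c_{n^\sigma_j}\qquad(j\leq k).$$
Treating the sequences $\sigma$ one at a time, we can also ensure that no two of the tuples $\bar n^\sigma$ share an entry. Let $P_i$ be the union of the sets $B_\varepsilon y_{n^\sigma_j}$ with $\sigma(j)=i$. Then $P_0$ and $P_1$ are $B_\varepsilon$-apart, and the points $z_\sigma H$ show that $(g_j)$ is independent for $(P_0,P_1)$.
\end{proof}

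If $M(G)$ or $\Pi_s(G)$ is tame, we have seen that it is $S(G/H)$ with $H$ co-tame. So Theorem \ref{rp} and (S3) prove the first half of Theorem \ref{metr}.

\section{Closed Subgroups of $S_\infty$}

By a \emph{\fr structure} we mean a countable structure in a countable relational language in which every isomorphism between finite substructures extends to an automorphism. Fix such a structure $\bK$, and let $G=\aut{\bK}$. Every closed subgroup of $S_\infty$ has this form. The closed subgroups of $G$ are the groups $\aut{\bK^*}$, where $\bK^*$ is a \fr structure expanding $\bK$. By [KPT], $\aut{\bK^*}$ is extremely amenable iff the age of $\bK^*$ has the Ramsey Property for embeddings. By a theorem of Moore [Mo], it is amenable iff the age has the convex Ramsey Property.

A family of sets \emph{shatters} a finite set $E$ if every subset of $E$ is the trace on $E$ of a member of the family. We call $\bK^*$ a \emph{tame expansion} of $\bK$ if it satisfies the following condition.
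\begin{itemize}
\item Suppose $\Omega\subseteq K^n$ is a $G$-orbit and $R\subseteq\Omega$ is a union of $\aut{\bK^*}$-orbits. Then every infinite subset of $\Omega$ has a finite subset which is not shattered by $\{gR:g\in G\}$.
\end{itemize}
Note that a finite substructure of $\bK$ is allowed to have infinitely many expansions in the age of $\bK^*$.

\begin{theorem}\label{exp}
$M(G)$ is tame iff $\bK$ has a tame expansion whose age has the Ramsey Property. $\Pi_s(G)$ is tame iff $\bK$ has a tame expansion whose age has the convex Ramsey Property.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, it is enough to show that $H=\aut{\bK^*}$ is co-tame iff $\bK^*$ is a tame expansion. The stabilizers $G_{\bar a}$ of finite tuples form a base at the identity. Two subsets of $G/H$ are $G_{\bar a}$-apart iff some $G_{\bar a}$-invariant set contains one and misses the other. So in testing co-tameness, we need only consider pairs consisting of a $G_{\bar a}$-invariant set $P$ and its complement.

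These sets $P$ are exactly those of the form $\{gH:\bar a\in gR\}$, where $R\subseteq G\bar a$ is $H$-invariant. We have $g_jgH\in P$ iff $g_j^{-1}\bar a\in gR$. Hence $(g_j)$ is independent for $P$ and its complement iff the tuples $g_j^{-1}\bar a$ are distinct and each finite set of them is shattered by $\{gR:g\in G\}$.
\end{proof}

We turn to Theorem \ref{olig}. Let $X=M(G)$. For finite $\bA\subseteq\bK$, let $G_A$ be the pointwise stabilizer of $A$, and let $\mathcal{B}_\bA$ be the Boolean algebra of $G_A$-invariant clopen subsets of $X$. If $P\in\mathcal{B}_\bA$ and $e\in\emb{\bA,\bK}$, put $eP=gP$ for any $g\in G$ extending $e$. For finite $\bB\subseteq\bK$, let $\mathcal{B}_{\bA,\bB}$ be the algebra generated by the sets $eP$ with $P\in\mathcal{B}_\bA$ and $e\in\emb{\bA,\bB}$. The next lemma extends the description of $M(G)$ by Ramsey degrees in [Z1], which corresponds to $\bB=\bA$.

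\begin{lemma}\label{atoms}
If $\mathcal{B}_{\bA,\bB}$ is finite, then $t(\bA,\bB)$ is its number of atoms. Otherwise $t(\bA,\bB)=\infty$.
\end{lemma}

\begin{proof}
The colorings of $\emb{\bA,\bK}$ with a given finite set of colors form a flow under $(g\gamma)(e)=\gamma(g^{-1}\circ e)$. Given $\gamma$, choose a $G$-map $\varphi:X\to\overline{G\gamma}$. Let $P_i\in\mathcal{B}_\bA$ be the set of $x$ for which $\varphi(x)$ gives color $i$ to the inclusion of $\bA$. Fix $x\in X$. For $g\in G$ and $e\in\emb{\bA,\bB}$, we have $\varphi(x)(g\circ e)=i$ iff $g^{-1}x\in eP_i$. So the pattern of $\varphi(x)$ at $g|_B$ depends only on which members of $\mathcal{B}_{\bA,\bB}$ contain $g^{-1}x$. For any finite $\bC$, some translate of $\gamma$ agrees with $\varphi(x)$ on $\emb{\bA,\bC}$. This gives the upper bound.

For the lower bound, let $\mathcal{P}\subseteq\mathcal{B}_\bA$ be a finite partition of $X$, and let $\mathcal{Q}$ be the common refinement of the partitions $e\mathcal{P}$ for $e\in\emb{\bA,\bB}$. Each finite subset of $\mathcal{B}_{\bA,\bB}$ lies in the algebra generated by such a $\mathcal{Q}$, so it suffices to show $t(\bA,\bB)\geq|\mathcal{Q}|$. Fix $x\in X$, and let $\gamma(e)$ be the $P\in\mathcal{P}$ with $x\in eP$. The pattern of $\gamma$ at $g|_B$ determines the cell of $\mathcal{Q}$ containing $g^{-1}x$. By minimality and compactness, there is a finite $F\subseteq G$ such that $F^{-1}y$ meets every cell of $\mathcal{Q}$, for each $y\in X$. Let $C=FB$. For any $h\in G$, the embeddings $hf|_B$ with $f\in F$ lie in $h\circ\emb{\bB,\bC}$ and carry at least $|\mathcal{Q}|$ patterns.
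\end{proof}

\begin{proof}[Proof of Theorem \ref{olig}]
$(1\Rightarrow2)$ Oligomorphic groups are Roelcke precompact, so $X\cong S(G/H)$ with $H$ co-precompact. Then $G_A$ has finitely many orbits on the dense set $G/H$, and so $\mathcal{B}_\bA$ is finite.

Fix $P\in\mathcal{B}_\bA$, and consider the $G$-invariant family of sets $\{e\in\emb{\bA,\bK}:x\in eP\}$, for $x\in X$. Suppose it shatters arbitrarily large finite sets. The $G$-orbits of injective tuples $(e_1,\dots,e_k)$ enumerating shattered sets then form an infinite tree. Its levels are finite, as $G$ is oligomorphic. By K\"onig's lemma, there is an injective sequence $(e_j)$ all of whose initial segments are shattered. If $g_j^{-1}\in G$ extends $e_j$, then $(g_j)$ is independent for $(P,X\setminus P)$, contradicting (1).

So the family has finite VC-dimension $v_P$. By the Sauer--Shelah lemma, it has at most $(|B|^{|A|}+1)^{v_P}$ traces on $\emb{\bA,\bB}$. Multiplying over the finitely many $P\in\mathcal{B}_\bA$ bounds the number of atoms of $\mathcal{B}_{\bA,\bB}$ by a polynomial in $|B|$. Now apply Lemma \ref{atoms}.

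$(2\Rightarrow3)$ is clear.

$(3\Rightarrow1)$ Suppose $(g_j)$ is independent for disjoint closed sets $C_0,C_1\subseteq X$. By compactness, there are a nonempty finite $\bA$ and open sets $O_i\supseteq C_i$ which are $G_A$-apart. Let $P=\overline{G_AO_0}$. The open sets $G_AO_0$ and $X\setminus P$ are $G_A$-apart, so $P$ is clopen by Lemma \ref{gleason}. Thus $P\in\mathcal{B}_\bA$ contains $C_0$ and misses $C_1$. Given $k$, let $B=\bigcup_{j\leq k}g_j^{-1}A$. The sets $g_j^{-1}P$ for $j\leq k$ lie in $\mathcal{B}_{\bA,\bB}$ and cut $X$ into $2^k$ nonempty pieces. So $\tau_\bA(k|A|)\geq2^k$ for every $k$.
\end{proof}

\section{A Non-metrizable Example}

We now prove the second half of Theorem \ref{metr}. Kwiatkowska [Kw] used dendrites with infinitely many kinds of branch points to obtain non-metrizable universal minimal flows with a comeager orbit. Our example is a planar variant of that construction.

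A \emph{labelled tree} is a finite plane tree in which each vertex is either a leaf or has degree $3$. The vertices of degree $3$ are called \emph{nodes}, and each carries a label from $\mathbb{N}$. We view a labelled tree as a structure on its set of leaves, with the following relations.
\begin{itemize}
\item $R_\ell(a,b,c)$ holds if $a,b,c$ are distinct, the node separating them has label $\ell$, and they leave this node in counterclockwise order.
\item $Q(a,b,a',b')$ holds if the path from $a$ to $b$ is disjoint from the path from $a'$ to $b'$.
\end{itemize}
These relations determine the labelled tree. A substructure corresponds to the subtree spanned by a set of leaves, with vertices of degree $2$ suppressed. Let $\mathcal{K}$ be the class of these structures.

A \emph{rooting} of $\bA\in\mathcal{K}$ is a member of $\mathcal{K}$ extending $\bA$ by one new leaf $\infty$. If $|A|\geq2$, a rooting is given by a \emph{position} and a label for the new node, where a position is an edge of $\bA$ together with a side of that edge. There are fewer than $4|A|$ positions. We regard a rooting as an expansion of $\bA$, by the relations obtained by substituting $\infty$ for some of the variables in $R_\ell$ and $Q$. Let $\mathcal{K}^*$ be the class of these expansions.

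The members of $\mathcal{K}^*$ are ordered binary trees with labelled nodes. Each is either a single leaf or has the form $\ell(\bA_0,\bA_1)$, with a root labelled $\ell$, a left subtree $\bA_0$ and a right subtree $\bA_1$. An embedding of $\ell(\bA_0,\bA_1)$ into $\bB$ amounts to a node of $\bB$ labelled $\ell$, which we call the \emph{top} of the embedding, and embeddings of $\bA_0$ and $\bA_1$ into the left and right subtrees at that node. The class $\mathcal{K}^*$ is hereditary, has countably many isomorphism types, and has the joint embedding property. For unlabelled trees, the next result goes back to Deuber [D].

\begin{prop}
$\mathcal{K}^*$ has the Ramsey Property.
\end{prop}

\begin{proof}
We show by induction on $|A|$ that for every $\bB$ there is $\bC$ such that each red-blue coloring of $\emb{\bA,\bC}$ is constant on some copy of $\bB$. As usual, this implies the same for any finite number of colors. If $\bA$ is a leaf, form $\bC$ by replacing each leaf of $\bB$ with a copy of $\bB$. Either one of these copies is blue, or we can pick a red leaf from each and obtain a red copy of $\bB$. So let $\bA=\ell(\bA_0,\bA_1)$.

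\emph{Step 1.} For each $\bB$, there is $\bC$ such that any red-blue coloring of $\emb{\bA,\bC}$ admits a copy of $\bB$ on which the color of an embedding depends only on its top.

We induct on $|B|$, the case of a leaf being trivial. Let $\bB=m(\bB_0,\bB_1)$, and let $\bC_i$ work for $\bB_i$. By the hypothesis on $\bA_0$ and $\bA_1$ and the usual product argument, there are $\bD_0,\bD_1$ with the following property. Each red-blue coloring of $\emb{\bA_0,\bD_0}\times\emb{\bA_1,\bD_1}$ is constant on the pairs landing in some copy of $\bC_0$ and some copy of $\bC_1$. Take $\bC=m(\bD_0,\bD_1)$. First pass to copies of $\bC_0,\bC_1$ for which all embeddings whose top is the root have one color. Then pass to suitable copies of $\bB_0,\bB_1$ inside them.

\emph{Step 2.} For all $\bB,\bB'$, there is $\bC(\bB,\bB')$ such that any red-blue coloring of its $\ell$-labelled nodes admits a copy of $\bB$ with all such nodes red or a copy of $\bB'$ with all such nodes blue.

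We induct on $|B|+|B'|$. If either tree is a leaf, a leaf will do. Otherwise write $\bB=m(\bB_0,\bB_1)$ and $\bB'=m'(\bB_0',\bB_1')$. Let $\bD_i$ embed both $\bC(\bB_i,\bB')$ and $\bC(\bB,\bB_i')$. If $m\neq\ell$, then $m(\bD_0,\bD_1)$ works. If $m'\neq\ell$, then $m'(\bD_0,\bD_1)$ works. If $m=m'=\ell$, take $\ell(\bD_0,\bD_1)$, and use the trees $\bC(\bB_i,\bB')$ when the root is red and the trees $\bC(\bB,\bB_i')$ when it is blue.

Applying Step 1 to $\bC(\bB,\bB)$ completes the induction.
\end{proof}

The Ramsey and joint embedding properties imply amalgamation [NR], so $\mathcal{K}^*$ has a \fr limit $\bK^*$. If $\bA\subseteq\bB$ are in $\mathcal{K}$, then every rooting of $\bA$ extends to a rooting of $\bB$, because each edge of $\bA$ corresponds to a path in $\bB$. It follows that the reduct $\bK$ of $\bK^*$ to the language of $\mathcal{K}$ has the extension property for $\mathcal{K}$. So $\bK$ is a \fr structure with age $\mathcal{K}$.

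\begin{theorem}
For $G=\aut{\bK}$, the flow $M(G)$ is tame and not metrizable.
\end{theorem}

\begin{proof}
For tameness, Theorem \ref{exp} reduces us to checking that $\bK^*$ is a tame expansion. Let $\Omega\subseteq K^n$ be a $G$-orbit, and let $R\subseteq\Omega$ be a union of $\aut{\bK^*}$-orbits. Let $E\subseteq\Omega$ have size $m\geq2$, and let $B$ be the set of entries of tuples in $E$. Each $g\in G$ induces a rooting of $\bB$, namely the restriction of $g\bK^*$. Whether a tuple $\bar a\in E$ lies in $gR$ depends only on its isomorphism type in this rooting.

Fix one of the fewer than $4nm$ positions in $\bB$, and let the new label $\ell$ vary. If the position is not on the subtree spanned by $\bar a$, then the rooted type of $\bar a$ does not depend on $\ell$. Otherwise this type is determined by $\ell$ and a position in the tree of $\bar a$. All tuples in $\Omega$ have the same tree, and each of its fewer than $4n$ positions determines the set of those $\ell$ for which the rooted type belongs to $R$. The trace $gR\cap E$ depends only on which of these sets contain $\ell$. So there are at most $4nm\cdot2^{4n}$ traces in all, and $E$ is not shattered once $m$ is large.

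By Zucker's theorem [Z1], $M(G)$ is metrizable iff every member of $\mathcal{K}$ has finite Ramsey degree. Fix $k$, and color each pair of distinct elements of $\bK$ by $\min(\ell,k)$, where $\ell$ labels the root of that pair in $\bK^*$. Let $\bB\in\mathcal{K}$ have nodes labelled $1,\dots,k$. In any rooting of $\bB$, each node of $\bB$ has two branches not containing $\infty$, so it is the root of some pair from $B$. Thus every copy of $\bB$ receives at least $k$ colors. The two-element structure therefore has infinite Ramsey degree.
\end{proof}

\section{Conclusion}

The proof of Theorem \ref{key} does not use that $G$ is Polish, and neither does that of Lemma \ref{gleason}. So for any topological group, a tame universal minimal flow or Furstenberg boundary satisfies (R). Among Polish groups, two questions remain.

A flow is \emph{null} if for each pair of disjoint closed sets, finite independent sequences have bounded length. The proof of Theorem \ref{olig} shows that for oligomorphic $G$, a tame $M(G)$ is null, but it relies on K\"onig's lemma.

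\begin{prob}
Is there a Polish group whose universal minimal flow is tame but not null?
\end{prob}

We have shown that tameness implies metrizability for locally compact groups and for Roelcke precompact groups, by quite different arguments. In both cases the identity has a Roelcke precompact neighborhood.

\begin{prob}
If $G$ is Polish and locally Roelcke precompact and $\Pi_s(G)$ is tame, must $\Pi_s(G)$ be metrizable?
\end{prob}

\end{document}
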